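\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\P{{\mathbb P}}
\def\F{{\mathcal F}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Cohen-Macaulay conormal modules]
{On Cohen-Macaulay conormal modules and the Gorenstein property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}.
Primary 13H10; Secondary 13D02, 14N05.}

\begin{abstract}
A conjecture of Vasconcelos, stated in arbitrary height by Simis, Vasconcelos and Villarreal, predicts that a perfect syzygetic ideal with Cohen-Macaulay conormal module is Gorenstein. We disprove it in every height at least five, even for prime ideals. We also prove the conjecture of Mantero and Xie that, for all $c\geq5$, the ideal of $1+c+\lceil c(c-1)/6\rceil$ general points in $\P^c$ has Cohen-Macaulay conormal module. For large $c$ this property persists up to $(\frac{3-\sqrt3}{6}-o(1))c^2$ points, and the constant is optimal. In the positive direction, we show that a perfect ideal of height three and type two that is generically a complete intersection never has Cohen-Macaulay conormal module. No proof uses a computer.
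\end{abstract}

\maketitle

Let $I$ be a perfect ideal of a regular local ring $R$. Much of the structure of $R/I$ is reflected in the conormal module $I/I^2$. For instance, Briggs \cite{Br} proved Vasconcelos's conjecture that $I/I^2$ has finite projective dimension over $R/I$ only when $I$ is a complete intersection. A second conjecture of Vasconcelos concerns the Gorenstein property. Recall that $I$ is {\em syzygetic} if the natural map $S^2I\to I^2$ is an isomorphism. The conjecture says that {\em if $I$ is syzygetic and $I/I^2$ is Cohen-Macaulay, then $R/I$ is Gorenstein}. It was posed in height three in \cite[Conjecture B]{Va} and in any height in \cite[Conjecture 3.12]{SVV}; we follow the account in \cite{MX}.

A companion question \cite[Question 1.1]{MX} asks for the same conclusion when $I$ is generically a complete intersection instead of syzygetic. Its answer is positive for:
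\begin{itemize}
\item licci ideals (Huneke and Ulrich \cite{HU}; see Herzog \cite{He} for height two);
\item squarefree monomial ideals whose square is Cohen-Macaulay over every field (Rinaldo, Terai and Yoshida \cite{RTY}; see \cite{HM} for higher conormal modules);
\item the classes in the main theorem of Mantero and Xie \cite[Theorem 0.1]{MX}. These include stretched algebras, algebras of low multiplicity, and short algebras of socle degree $2$ whose multiplicity satisfies certain numerical conditions.
\end{itemize}
Mantero and Xie also showed, through a computation of Migliore, that the ideal of ten general points in $\P^5$ gives a negative answer to the companion question. They left the syzygetic conjecture open. They conjectured \cite[Conjecture 6.2]{MX} that
$$\nu(c)=1+c+\left\lceil\frac{c(c-1)}6\right\rceil=\left\lceil\frac1{c+1}\binom{c+3}{3}\right\rceil$$
general points in $\P^c$ give a negative answer for every $c\geq5$, and they reported a computer verification for $c\leq9$. We know of no later progress on either conjecture.

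We settle both conjectures, and add a new class to the list above. Let $I_{c,n}$ be the ideal of $n$ general points in $\P^c$ over an algebraically closed field $k$ of characteristic zero, and set $\alpha=(3-\sqrt3)/6=0.2113\ldots$

\begin{Theorem}\label{Main}
$($a$)$ The ideal $I_{5,10}$ is syzygetic, has Cohen-Macaulay conormal module, and is not Gorenstein. For every $c\geq5$ there is a perfect prime ideal of height $c$ in a regular local ring with the same three properties.

$($b$)$ For every $c\geq5$, the ideal $I_{c,\nu(c)}$ has Cohen-Macaulay conormal module and is not Gorenstein. For $c+1\leq n<\nu(c)$, the conormal module of $I_{c,n}$ is not Cohen-Macaulay.

$($c$)$ Let $\varepsilon>0$ and let $c$ be sufficiently large. If $\nu(c)\leq n\leq(\alpha-\varepsilon)c^2$, then $I_{c,n}$ has Cohen-Macaulay conormal module and is not Gorenstein. If $(\alpha+\varepsilon)c^2\leq n\leq\binom{c+2}2$, its conormal module is not Cohen-Macaulay.

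$($d$)$ Let $R$ be a regular local ring in which $2$ is a unit, and $I$ a perfect ideal of height three that is generically a complete intersection. If $R/I$ has type at most two and $I/I^2$ is Cohen-Macaulay, then $R/I$ is Gorenstein.
\end{Theorem}

Parts (b) and (c) show how far \cite[Theorem 0.1(d)]{MX} can be pushed. For an algebra of multiplicity $n$, the first numerical condition of \cite[Proposition 4.5]{MX} reads $n<\nu(c)$, and the second asymptotically reads $n>\alpha c^2$. Thus the first is optimal for every $c\geq 5$, and counterexamples exist for all but $o(c^2)$ of the multiplicities between the two bounds. Height four, and height three with type at least three, remain open.

Section 1 reduces (b) and (c) to a statement about products of quadrics. Section 2 proves (b) by an induction on hyperplanes, and Section 3 proves (c). Section 4, which is independent of the others, proves (d). The counterexamples of (a) are in Section 5.

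\section{Preliminaries}

Except in Section 4, we work over $k$. Let $V$ be a vector space of dimension $N=c+1$, and $R=R(V)$ the ring of polynomial functions on $V$. For a finite set $X\subset\P(V)$, let $I_X$ be its ideal, $I_X^{(2)}$ the ideal of forms singular along $X$, and $W_X=(I_X)_2$. The module $I_X/I_X^2$ is Cohen-Macaulay if and only if $I_X^2=I_X^{(2)}$.

We write $\circ$ for the product in $S^2(R_2)$ and $\mu:S^2(R_2)\to R_4$ for multiplication. Set
$$K(V)=\ker\mu,\qquad K(X)=K(V)\cap S^2W_X .$$
The space $K(V)$ of quadrics through the Veronese variety is an irreducible $GL(V)$-module of dimension $N^2(N^2-1)/12$. It is spanned by the elements
$$[u_1,u_2\,|\,u_3,u_4]=u_1u_3\circ u_2u_4-u_1u_4\circ u_2u_3\qquad(u_i\in R_1),$$
which are alternating in $u_1,u_2$ and in $u_3,u_4$. Restriction to a subspace $L\subseteq V$ is denoted by $|_L$.

\begin{Definition}
A set $X$ is {\rm good} if it imposes independent conditions on quadrics and $\mu(S^2W_X)=(I_X^{(2)})_4$.
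\end{Definition}

\begin{Remark}\label{open}
Where $X$ imposes independent conditions on quadrics, the rank of $\mu$ on $S^2W_X$ is lower semicontinuous. It is bounded by $\dim(I_X^{(2)})_4$, which is upper semicontinuous. So goodness is an open condition, and the spaces $K(X)$ form a vector bundle on the good locus.
\end{Remark}

The proof of the next lemma uses the stationarity argument of \AA dlandsvik \cite{Ad} and Nenashev \cite{Ne}; see also \cite{BC}.

\begin{Lemma}\label{cubics}
Let $L\subset V$ have codimension $r\geq2$, and let $X$ consist of $n$ general points, where
\begin{equation}\label{num}
6n<r(3N-r-1)+12 .
\end{equation}
Then $(I_L\cap I_X)_3=(I_L)_1W_X$.
\end{Lemma}

\begin{proof}
Set $\Xi=(I_L)_1$ and $A=R/I_X$. We must show that $\Tor_1^R(R/I_L,A)_3=0$, that is, that the Koszul complex $\Lambda^2\Xi\otimes A_1\to\Xi\otimes A_2\to A_3$ is exact in the middle. Evaluation on $X$ embeds its cycles in $\bigoplus_{p\in X}\{\xi\in\Xi:\xi(p)=0\}$. So it suffices that $\Lambda^2\Xi\otimes R_1$ maps onto this direct sum. Dually, writing bars for images in $V/L$, we need the $(r-1)$-dimensional spaces
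$$E_p=(\bar p\wedge\bar V)\otimes p\ \subset\ \Lambda^2\bar V\otimes V\qquad(p\in X)$$
to be linearly independent. As $p$ varies, these spaces span the kernel of $\Lambda^2\bar V\otimes V\to\Lambda^3\bar V$, which has dimension $\binom r2N-\binom r3$.

Fix $p\notin L$, and let $e_j$ be the dimension of $E_p\cap(E_{p_1}+\dots+E_{p_j})$ for general $p_i$. If $e_j=e_{j+1}$, this intersection is unchanged when any one $p_i$ is replaced by a new general point. Hence it depends only on $p$, and it is invariant under the stabilizer of $L$ and $p$. This group acts irreducibly on $E_p$, so $e_j\in\{0,r-1\}$. Thus, once positive, the sequence $e_j$ increases strictly until it reaches $r-1$.

If $n$ general spaces $E_p$ were dependent, we would have $e_{n-1}\geq1$, and so
$$\binom r2N-\binom r3=\sum_{j\geq0}(r-1-e_j)\leq(n-1)(r-1)+\binom{r-1}2 .$$
This is the negation of (\ref{num}).
\end{proof}

We use the following case of the Alexander-Hirschowitz theorem \cite{AH}: {\em if $c\geq5$, $d\in\{3,4\}$, and $X$ consists of $n$ general points, then $\dim(R/I_X^{(2)})_d=\min\{nN,\binom{c+d}d\}$.}

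\begin{Proposition}\label{criterion}
Let $c\geq5$, and let $X$ consist of $n$ general points, where $n\geq\nu(c)$ and $6n<N(2N-1)+12$. Then $I=I_X$ is generated by quadrics and is not Gorenstein. If $X$ is good, then $I/I^2$ is Cohen-Macaulay.
\end{Proposition}

\begin{proof}
The $h$-vector of $R/I$ is $(1,c,n-c-1)$ and $n-c-1\geq4$. So $R/I$ is not Gorenstein, and $I$ is generated in degrees at most $3$. Lemma \ref{cubics} with $L=0$ gives $I_3=R_1I_2$.

Assume that $X$ is good, and set $M=I^{(2)}/I^2$. Then $M_4=0$, and $M_d=0$ for $d\leq3$ by the Alexander-Hirschowitz theorem. Let $x$ be a general linear form, and let bars denote reduction modulo $x$. Since $x$ is regular on $R/I^{(2)}$, the module $M/xM$ embeds in $\bar R/\bar I^2$. As $\bar I_2\bar R_1=\bar I_3=\bar R_3$, we have $(\bar I^2)_5\supseteq\bar I_2\bar R_3=\bar R_5$. So $M/xM$ also vanishes in degrees at least $5$, and $M=0$.
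\end{proof}

Products of general quadrics were studied by Boij and Conca \cite{BoC}, but $W_X$ is far from a general space of quadrics. Our proof that $X$ is good is a variant of the Horace method of \cite{AH}, with the following steps.
\begin{enumerate}[I.]
\item Pass from a hyperplane $H$ to $V$ by adding a block of linearly independent points off $H$.
\item Show that the only obstruction to remaining good lies in a quotient of $K(L)$, where $L$ is the trace on $H$ of the span of the block.
\item Remove the obstructions of all the blocks at once by nesting the subspaces $L$.
\end{enumerate}

\section{The least number of points}

In this section we prove Theorem \ref{Main}(b). We begin by describing the blocks.

A {\em frame} $\F$ of rank $m\geq1$ in $V$ is an $m$-dimensional subspace $L$, together with linear forms $y_0,\dots,y_m$ on $L$ any $m$ of which are independent. The forms embed $L$ in $M=k^{m+1}$ as a hyperplane that avoids the set $Y$ of coordinate points. The space $W_Y$ is spanned by the squarefree quadrics, and $(I_Y^{(2)})_4$ by the quartic monomials with all exponents at most $2$. So $Y$ is good. The restriction $W_Y\to R(L)_2$ is injective, hence bijective by comparing dimensions. Set
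$$K_\F=K(Y)|_L,\qquad C_\F=K(L)/K_\F .$$
Then $K_\F$ is spanned by the $[y_a,y_b\,|\,y_i,y_j]$ with four distinct indices. It has dimension $2\binom{m+1}4$, so $\dim C_\F=\binom{m+1}3$.

\begin{Definition}
A sequence $(m_1,\dots,m_t)$ is {\rm independent in dimension $d$} if, for general frames $\F_i$ of rank $m_i$ in $k^d$, the map $K(k^d)\to\bigoplus_iC_{\F_i}$ is surjective.
\end{Definition}

By semicontinuity, it is enough to find one choice of frames with this property.

\begin{Lemma}\label{nested}
Let $d\geq m_1>\dots>m_s\geq 1$.

$($a$)$ The sequence $(m_1,\dots,m_s)$ is independent in dimension $d$.

$($b$)$ If $m<m_s$ and $(m,m)$ is independent in dimension $m$, then $(m_1,\dots,m_s,m,m)$ is independent in dimension $d$.

$($c$)$ Any independent sequence stays independent after inserting a $1$. It stays independent after inserting a $2$ if $\sum\dim C_{\F_i}<\dim K(k^d)$.
\end{Lemma}

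\begin{proof}
Let $\F$ be a frame of rank $m$ on $L$, and $L_0\subset L$ a general hyperplane. For $a\neq b$, the $m-1$ forms $y_j$ with $j\neq a,b$ restrict to a basis of $L_0^*$. Expanding $u$ and $v$ in this basis shows that every $[y_a,y_b\,|\,u,v]$ restricts into $K_\F|_{L_0}$. Thus $K_\F|_{L_0}=K(L_0)$, that is, $K(L)\to C_\F\oplus K(L_0)$ is surjective. Placing each frame inside such a hyperplane of the previous one proves (a). Placing the last two frames on a common subspace proves (b).

For (c), note that $C_\F=0$ in rank $1$, and that $C_\F=K(L)$ is a line in rank $2$. Since $K(k^d)$ is irreducible, a nonzero element of $K(k^d)$ has nonzero restriction to a general $2$-dimensional subspace. Apply this to an element of the kernel of $K(k^d)\to\bigoplus C_{\F_i}$.
\end{proof}

The next lemma is the inductive step.

\begin{Lemma}\label{glue}
Let $H\subset V$ be a hyperplane, $X'\subset\P(H)$ a good set, and $\F$ a frame on $L\subseteq H$. Assume that $(I_L\cap I_{X'})_3=(I_L)_1W_{X'}$ in $R(H)$, and that $K(X')\to C_\F$ is surjective. Extend $L\subseteq H$ to an embedding $M\subseteq V$ with $M\cap H=L$, and set $X=X'\cup Y$. Then $X$ is good, and $K(X)|_H$ contains the kernel of $K(X')\to C_\F$.
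\end{Lemma}

\begin{proof}
Let $H=\{x=0\}$ and $\Xi=(I_M)_1$. The values of a quadric on $Y$ can be changed at will by adding a multiple of $x$. So $W_X\to W_{X'}$ is surjective with kernel $x\Xi$, and $X$ imposes independent conditions on quadrics.

We claim that a quartic $f\in I_X^{(2)}$ vanishing on $H\cup M$ lies in $x\Xi W_X$. Write $f=xg$. The cubic $g$ vanishes on $M$ and $X'$, and is singular along $Y$. The elements of $\Xi W_X$ share these properties, and $\Xi$ restricts onto $(I_L)_1$. By hypothesis we may therefore subtract one of them and assume that $g=xh$. The quadric $h$ is singular along $Y$, hence along $M$. So $h\in\Xi^2$ and $g\in\Xi\cdot x\Xi\subseteq\Xi W_X$, proving the claim.

Now let $f\in(I_X^{(2)})_4$. Suppose that $\Phi'\in S^2W_{X'}$ and $\Phi''\in S^2W_Y$ satisfy
\begin{equation}\label{match}
\mu(\Phi')=f|_H,\qquad\mu(\Phi'')=f|_M,\qquad\Phi'|_L=\Phi''|_L .
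\end{equation}
Lift $\Phi'$ to $\Phi\in S^2W_X$. Then $\Phi|_M=\Phi''$, because $W_Y\to R(L)_2$ is bijective. So $f-\mu(\Phi)$ vanishes on $H\cup M$. By the claim, we can add an element of $x\Xi\circ W_X$ to $\Phi$ to obtain $\mu(\Phi)=f$, and we still have $\Phi|_H=\Phi'$.

For any $f$, the first two equations in (\ref{match}) can be solved, since $X'$ and $Y$ are good. Then $\Phi'|_L-\Phi''|_L$ lies in $K(L)=K(X')|_L+K(Y)|_L$, so the third can be arranged as well. Hence $X$ is good. The last assertion is the case $f=0$.
\end{proof}

\begin{Proposition}\label{blocks}
Let $(m_1,\dots,m_t)$ be independent in dimension $d$, and set $n_j=\sum_{i\leq j}(m_i+1)$. Assume that, for $1\leq j<t$, the number $r_j=d+j-m_{j+1}$ is at least $2$ and
\begin{equation}\label{numj}
6n_j<r_j\bigl(3(d+j)-r_j-1\bigr)+12 .
\end{equation}
Then $n_t$ general points in $\P^{d+t-1}$ are good.
\end{Proposition}

\begin{proof}
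We prove the following by induction on $j$. For a set $X_j$ of $n_j$ general points and general frames $\F_{j+1},\dots,\F_t$, all in $k^{d+j}$, the set $X_j$ is good and $K(X_j)\to\bigoplus_{i>j}C_{\F_i}$ is surjective. For $j=0$ the set is empty, and this is the hypothesis.

Given the statement for $j$, apply Lemma \ref{glue} to $X_j$ and $\F_{j+1}$. Its hypothesis on cubics is trivial if $j=0$, and follows from Lemma \ref{cubics} otherwise. We obtain a good set $X$ of $n_{j+1}$ points in $k^{d+j+1}$ such that $K(X)$ maps onto $\bigoplus_{i>j+1}C_{\F_i}$. By Remark \ref{open}, the same holds for general points and general frames.
\end{proof}

When $3$ divides $N$, strictly decreasing sequences fall one point short of $\nu(c)$. The next lemma supplies that point.

\begin{Lemma}\label{two}
For $m\geq4$, the sequence $(m,m)$ is independent in dimension $m$.
\end{Lemma}

\begin{proof}
By Lemma \ref{nested}(a),(c), the sequence $(3,2,2,1,\dots,1)$ with $m-4$ ones is independent in dimension $3$, because $4+1<6$. Condition (\ref{numj}) reads $24<30$ for $j=1$, and $42<45$ for $j=2$. For $j\geq3$ it reads $12(j+2)<2(j+3)(j+2)+12$. Hence a set $X$ of $2m+2$ general points in $\P^{m+1}$ is good.

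Split $X$ into sets $X_1,X_2$ of $m+1$ points, spanning hyperplanes $M_i=\{l_i=0\}$. The coordinates of $M_i$ with respect to $X_i$ give a frame $\F_i$ on $L=M_1\cap M_2$. We must show that $K(L)=K_{\F_1}+K_{\F_2}$.

Let $\Psi\in K(L)$, and choose $\Phi_2\in S^2W_{X_2}$ with $\Phi_2|_L=\Psi$. Then $\mu(\Phi_2)=(l_1g)|_{M_2}$ for a cubic $g$ on $V$ whose restriction to $M_2$ is singular along $X_2$. Since $X$ imposes independent conditions on quadrics, we can add a multiple of $l_2$ to $g$ so that $g$ vanishes on $X_1$ and is singular along $X_2$. Then $l_1g\in I_X^{(2)}$, so $l_1g=\mu(\Phi)$ with $\Phi\in S^2W_X$. Now $\Phi|_{M_1}\in K(X_1)$ and $\Phi_2-\Phi|_{M_2}\in K(X_2)$. Their restrictions to $L$ add up to $\Psi$.
\end{proof}

We can now prove the conjecture of Mantero and Xie.

\begin{Theorem}\label{least}
For every $c\geq5$, a set of $\nu(c)$ general points in $\P^c$ is good. Consequently, Theorem \ref{Main}$($b$)$ holds.
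\end{Theorem}

\begin{proof}
We apply Proposition \ref{blocks} to the following data.
$$\begin{array}{llll}
N & d & (m_1,\dots,m_t) & n_t\\ \hline
3s+1 & 2s & (2s,2s-1,\dots,s) & (s+1)(3s+2)/2\\
3s+2 & 2s+1 & (2s+1,2s,\dots,s+1) & (s+1)(3s+4)/2\\
3s,\ s\neq3\quad & 2s-1\quad & (2s-1,\dots,s+1,s,s)\quad & 3s(s+1)/2+1\\
9 & 5 & (5,4,2,4) & 19
\end{array}$$
In each row $d+t=N$ and $n_t=\lceil(N+1)(N+2)/6\rceil=\nu(c)$.

The first two sequences are independent by Lemma \ref{nested}(a). The third is independent by Lemmas \ref{nested}(b) and \ref{two} if $s\geq4$, and for $s=2$ it is the sequence $(3,2,2)$ treated above. The same two lemmas show that $(5,4,4)$ is independent, and a $2$ can be inserted because $20+10+10<50$.

As long as $m_i=d+1-i$ for all $i\leq j+1$, we have $r_j=2j$ and $n_j=j(d+j)-3\binom j2$. Then (\ref{numj}) reads $5j^2-11j+12>0$, which always holds. At the last step of the third row, $r_s=2s-1$ and $n_s=s(3s+1)/2$. There (\ref{numj}) reads $5s^2-16s+15>0$, which also always holds. The last two steps of the fourth row read $66<87$ and $84<88$. So $\nu(c)$ general points are good.

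Since $6\nu(c)\leq N^2+3N+6<N(2N-1)+12$, Proposition \ref{criterion} gives the first assertion of Theorem \ref{Main}(b). If $c+1\leq n<\nu(c)$, then $nN<\binom{c+3}3$. So $I_{c,n}^{(2)}$ contains a nonzero cubic, whereas $I_{c,n}^2$ does not.
\end{proof}

\section{Larger numbers of points}

In this section we prove Theorem \ref{Main}(c). Let $\kappa_n=\dim K(X)$ for a set $X$ of $n$ general points. We first show that one failure of the expected behavior of $\kappa_n$ forces a large failure later. We then exclude a large failure by a random construction.

For a point $p$, define $\iota_p(w\circ w')=w(p)w'+w'(p)w$. Then $K(X\cup\{p\})$ is the kernel of $\iota_p$ on $K(X)$. We have
$$\iota_p[u_1,u_2\,|\,u_3,u_4]=(u_1(p)u_2-u_2(p)u_1)(u_3(p)u_4-u_4(p)u_3),$$
so $\iota_pK(X)$ consists of quadrics that are singular at $p$ and vanish on $X$. The quadrics singular at $p$ form the dual of $E=S^2(V/p)$. Let $D(X)\subseteq E$ be the annihilator of $\iota_pK(X)$. It grows with $X$, and it contains the class $\bar x^2$ for each $x\in X$. For $n\leq\binom N2$ general points, write $\dim D(X)=n+e_n$. Then $e_n\geq0$ and
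\begin{equation}\label{step}
\kappa_n-\kappa_{n+1}=\binom N2-n-e_n .
\end{equation}

The next lemma adapts the stationarity argument to the presence of the classes $\bar x^2$.

\begin{Lemma}\label{growth}
If $e_n\geq1$ and $n+e_n\leq\binom N2-2$, then $e_{n+1}>e_n$.
\end{Lemma}

\begin{proof}
Suppose not, and let $Z$ consist of $n+2$ general points. Squares span $E$. Hence, for distinct $y,z\in Z$, the classes $\bar y^2,\bar z^2$ are independent modulo $D(Z\setminus\{y,z\})$, and
$$D(Z\setminus\{z\})=D(Z\setminus\{y,z\})\oplus k\bar y^2 .$$
It follows that $B=D(Z\setminus\{z\})\oplus k\bar z^2$ is the same for all $z\in Z$. Its hyperplane $B_z=D(Z\setminus\{z\})$ contains $\bar y^2$ exactly when $y\neq z$. Therefore $D_0=\bigcap_zB_z$ has dimension $\dim B-(n+2)=e_n$.

Moreover, $B_y\cap B_z=D(Z\setminus\{y,z\})$. So for each $z$, the space $D_0=\bigcap_{y\neq z}D(Z\setminus\{y,z\})$ is determined by the points other than $z$. Hence $D_0$ does not depend on $Z$, and it is invariant under the stabilizer of $p$. This is impossible, since $E$ is irreducible and $0<e_n<\dim E$.
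\end{proof}

We need three standard facts from free probability \cite{NS,VDN}.
\begin{itemize}
\item Freeness is equivalent to the vanishing of mixed free cumulants.
\item For $0<\theta<1$, the free Poisson law $\rho$ of rate $\theta$ has an atom of mass $1-\theta$ at $0$. Its moments are the sums $\sum\theta^{|\pi|}$ over noncrossing partitions $\pi$.
\item Two free projections whose traces add up to at most $1$ have zero meet.
\end{itemize}
Moment computations like the one below appear in \cite{AHH,CC}.

\begin{Lemma}\label{random}
Let $\eta>0$. If $N$ is sufficiently large and $n\geq(\alpha+\eta)N^2$, then $\kappa_n\leq\eta N^4$.
\end{Lemma}

\begin{proof}
We may assume that $k=\mathbb C$. Set $\theta=2\alpha=1-1/\sqrt3$, and let $V_1,V_2,\dots$ be copies of $\mathbb C^a$. For each pair $i<j$, choose $\lfloor\theta a^2\rfloor$ tensors $x\otimes y\in V_i\otimes V_j$. The coordinates of all the vectors $x,y$ are independent complex Gaussians of variance $1/a$. Let $W_{ij}\subseteq V_i^*\otimes V_j^*$ be the annihilator of these tensors.

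\smallskip
Claim: as $a\to\infty$, the kernel of
$$(W_{12}\otimes W_{34})\oplus(W_{13}\otimes W_{24})\oplus(W_{14}\otimes W_{23})\longrightarrow V_1^*\otimes V_2^*\otimes V_3^*\otimes V_4^*$$
has expected dimension $o(a^4)$.
\smallskip

Let $G_{ij}=\sum(x\otimes y)(x\otimes y)^*$, acting on $V_1\otimes\dots\otimes V_4$. Set $T_1=G_{12}+G_{34}$, $T_2=G_{13}+G_{24}$ and $T_3=G_{14}+G_{23}$. After complex conjugation, the three summands in the claim are the kernels of the $T_i$. So the kernel in the claim is isomorphic to that of the positive matrix
$$T=\begin{pmatrix}T_1+T_3&T_3\\T_3&T_2+T_3\end{pmatrix}.$$

Expand a word in the $G_{ij}$, and group its terms by the partition $\pi$ of the positions that records which tensors coincide. Each block of $\pi$ is labelled by a pair $\{i,j\}$, and $\pi$ accounts for $(1+o(1))(\theta a^2)^{|\pi|}$ terms. Let $b_i$ be the number of blocks whose label contains $i$. By Wick's formula, the expected trace on $V_i$ is $a^{1-b_i}(1+O(1/a))$ if these blocks are noncrossing, and $O(a^{-b_i})$ otherwise. Since $\sum b_i=2|\pi|$, the expected normalized trace of the word tends to $\sum\theta^{|\pi|}$. Here $\pi$ runs over the partitions in which two blocks cross only if their labels are disjoint.

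For a word in $G_{12}$ and $G_{34}$ alone, this sum is a product of two moments of $\rho$. In general, blocks belonging to different perfect matchings of $\{1,2,3,4\}$ never cross. Merging the blocks of $\pi$ that are connected by crossings therefore writes the sum as a moment-cumulant expansion, with no mixed cumulants between the matchings. Thus the $G_{ij}$ converge in distribution to the coordinate functions in the free product of three copies of $L^\infty(\rho\otimes\rho)$.

The kernel projections $P_1,P_2,P_3$ of the limits of the $T_i$ are then free, each of trace $(1-\theta)^2=1/3$. Hence $P_1\wedge P_2=0$ and $(P_1\vee P_2)\wedge P_3=0$, so the limit of $T$ has zero kernel. The expected spectral distribution of $T$ thus converges weakly to a compactly supported measure with no atom at $0$. As $\{0\}$ is closed, the claim follows.

Now fix an integer $b>\max\{3,2/\eta\}$, and set $a=\lfloor N/b\rfloor$. Write $V=V_0\oplus V_1\oplus\dots\oplus V_b$, where $\dim V_0<b$. Let $X$ consist of all the points $x+y$ for $1\leq i<j\leq b$, together with at most $bN+b\binom{a+1}2$ points whose squares span $V_0V+\sum_iS^2V_i$. Then
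$$|X|\leq\Bigl(\alpha+\frac1{2b}+o(1)\Bigr)N^2\qquad\text{and}\qquad W_X=\bigoplus_{i<j}W_{ij}.$$
The space $K(X)$ is multigraded. By the claim, for some choice of tensors its components involving four distinct indices have total dimension $o(N^4)$. The other components have total dimension at most $b^3a^4\leq N^4/b$. Discard the points of $X$ that impose no new condition on quadrics. The lemma follows from semicontinuity and the fact that $\kappa_n$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}$($c$)$]
We may assume that $\varepsilon<\alpha$. Suppose that $e_{n_1}\geq1$ for some $n_1\leq(\alpha-\varepsilon)N^2$. Set $\eta=\varepsilon^2/4$ and $n_2=\lceil(\alpha+\eta)N^2\rceil$, so that $2n_2<\binom N2$ for large $N$. The differences (\ref{step}) are nonincreasing. By Lemma \ref{growth}, from $n_1$ on they drop by at least $2$ at each step until they are at most $1$. Hence
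$$\kappa_n-\kappa_{n+1}\leq\binom N2-n-(n-n_1)\qquad\text{for }n_1\leq n<n_2 .$$
Summing the differences from $0$ to $n_2-1$ and using $\alpha(1-\alpha)=1/6$, we get
\begin{align*}
\kappa_{n_2}&\geq\frac{N^2(N^2-1)}{12}-n_2\binom N2+\binom{n_2}2+\binom{n_2-n_1}2\\
&\geq\Bigl(\frac{\varepsilon^2}2-\frac\eta2-o(1)\Bigr)N^4=\Bigl(\frac{3\eta}2-o(1)\Bigr)N^4 .
\end{align*}
For large $N$, this contradicts Lemma \ref{random}.

So for $n\leq(\alpha-\varepsilon)N^2$ we have $\kappa_n=\kappa_0-n\binom N2+\binom n2$. Since $\dim W_X=\binom{N+1}2-n$, this gives
$$\dim\mu(S^2W_X)=\binom{N+3}4-nN .$$
By the Alexander-Hirschowitz theorem, $X$ is good. Proposition \ref{criterion} now gives the first assertion.

Finally, $(\frac12-\alpha)^2=\frac1{12}$. So for $(\alpha+\varepsilon)c^2\leq n\leq\binom{c+2}2$ and large $c$, we have
$$\dim S^2W_X<\binom{N+3}4-nN\leq\dim(I_X^{(2)})_4 ,$$
and therefore $I_X^2\neq I_X^{(2)}$.
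\end{proof}

\section{Ideals of height three and type two}

In this section we prove Theorem \ref{Main}(d). The closest earlier result we know is Vasconcelos's treatment in \cite{Va} of homogeneous ideals of type two with a pure resolution. The use of the symmetric square of the resolution also goes back to that paper.

Let $(R,\m,k)$ be a regular local ring in which $2$ is a unit. Let $I$ be a perfect ideal of height three that is generically a complete intersection, and assume that $A=R/I$ has type two. After a faithfully flat extension, we may assume that $k$ is algebraically closed. Let $F:0\to F_3\to F_2\to F_1$ be the minimal resolution of $I$. The canonical module $\omega$ of $A$ has the minimal presentation
$$\varphi:F_2^*\longrightarrow F_3^*=Rf_1\oplus Rf_2 .$$
Write $\varphi_1,\varphi_2$ for the rows of $\varphi$, and $U$ for its image. The ideal $I_2(\varphi)$ of maximal minors is contained in ${\rm ann}\,\omega=I$.

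\begin{Lemma}\label{minors}
If $I/I^2$ is Cohen-Macaulay, then $I=I_2(\varphi)$.
\end{Lemma}

\begin{proof}
The complex $S^2F$ is a direct summand of $F\otimes F$. So $H_0(S^2F)=S^2I$, and its higher homology is killed by $I$ and has grade at least $3$. The ideal $I^2$ has projective dimension $2$, and the kernel of $S^2I\to I^2$ has grade at least $4$. Hence $\Ext^3_R(S^2I,R)=0$, and therefore $\Ext^3_R(S^2F,R)=0$. This says that
$$\Lambda^2F_2^*\oplus(F_1^*\otimes F_3^*)\longrightarrow F_2^*\otimes F_3^*\longrightarrow S^2F_3^*$$
is exact in the middle.

For $h\in I$, the element $h(f_1\otimes f_2-f_2\otimes f_1)$ lies in $U\otimes F_3^*$, so it lifts to a cycle of this complex. The cycle is a boundary. Pushing forward to $F_3^*\otimes F_3^*$, we find that the element is a sum of terms
$$u\otimes v-v\otimes u=\det(u,v)(f_1\otimes f_2-f_2\otimes f_1)\qquad(u,v\in U).$$
Thus $h\in I_2(\varphi)$.
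\end{proof}

We use the following consequence of the classification of Kustin and Miller \cite[Theorem 2.2]{KM}. {\em Let $J$ be a Gorenstein $R$-ideal of height four that is not a complete intersection, and let $T=\Tor^R(R/J,k)$. Then either $\dim_kT_1^2\leq3$, or $T_1^2=gT_1$ for some $g\in T_1$.}

\begin{Theorem}\label{typetwo}
In the above setting $I\neq I_2(\varphi)$. Hence $I/I^2$ is not Cohen-Macaulay.
\end{Theorem}

\begin{proof}
The module $\omega$ is cyclic at each minimal prime of $A$. Since $k$ is infinite, we may choose the basis so that $f_2$ generates $\omega$ at all these primes. We obtain an exact sequence
$$0\longrightarrow A\stackrel{f_2}{\longrightarrow}\omega\longrightarrow R/J\longrightarrow0,\qquad J=\varphi_1(F_2^*).$$
So $R/J$ is Cohen-Macaulay of dimension $\dim A-1$. Applying ${\rm Hom}_A(-,\omega)$ returns the same map $A\to\omega$, so $\Ext^1_A(R/J,\omega)\simeq R/J$. Thus $J$ is Gorenstein of height four. Also, $\varphi_2$ maps $\ker\varphi_1$ onto $I$.

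Assume that $I=I_2(\varphi)$. Cramer's rule gives $If_2\subseteq\m U$, so $\ker\varphi_1\subseteq\m F_2^*$. Therefore $T=\Tor^R(R/J,k)$ has $T_1=F_2^*\otimes k$ and $T_2=\ker\varphi_1\otimes k$, and $\varphi_2$ induces a surjection $T_2\to I/\m I$. The product of the classes of $g,g'\in F_2^*$ is the class of the Koszul relation $\varphi_1(g)g'-\varphi_1(g')g$. Its image in $I/\m I$ is the class of $\det(\varphi(g),\varphi(g'))$. Hence $T_1^2$ maps onto $I/\m I$.

As $I$ is not a complete intersection, $\dim_kI/\m I\geq4$. So $\dim_kT_1^2\geq4$ and $\dim_kT_1=\dim_kI/\m I+1\geq5$. In particular, $J$ is not a complete intersection. By the theorem of Kustin and Miller, $T_1^2=gT_1$ for some $g$, which we lift to $F_2^*$. By Nakayama's Lemma, $I$ is generated by the minors $\det(\varphi(g),\varphi(g'))$ with $g'\in F_2^*$. So $I$ lies in the proper ideal $(\varphi_1(g),\varphi_2(g))$, which has height at most two. This is a contradiction.
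\end{proof}

\section{Counterexamples to the syzygetic conjecture}

In this section we prove Theorem \ref{Main}(a). Let $I$ be generated by $q$ elements, let $A=R/I$, and let $H_1(I)$ be the first Koszul homology on these generators. By \cite{SV}, there is an exact sequence
\begin{equation}\label{delta}
0\longrightarrow\delta(I)\longrightarrow H_1(I)\longrightarrow A^q\longrightarrow I/I^2\longrightarrow0,\qquad\delta(I)\simeq\ker(S^2I\to I^2).
\end{equation}

For a finite set $X$, let $Z(X)$ be the kernel of the Koszul differential $\Lambda^2W_X\otimes R_1\to W_X\otimes R_3$. The main point is the following bound. The link between such cycles and matching complexes, used in its proof, is standard; see \cite{RR}.

\begin{Lemma}\label{sixteen}
If $X$ consists of ten general points in $\P^5$, then $\dim Z(X)\leq16$.
\end{Lemma}

\begin{proof}
As in Lemma \ref{two}, split $X$ into sets $X_1,X_2$ of five points, spanning hyperplanes $M_i=\{l_i=0\}$. Set $L=M_1\cap M_2$, so $\dim L=4$. Let $Z_i$ be the image of $Z(X_i)$ in $\Lambda^2R(L)_2\otimes R(L)_1$. Restriction maps $Z(X)$ into $Z_1\cap Z_2$. We show that this map is injective, that $\dim Z_i\leq26$, and that $\dim(Z_1+Z_2)\geq36$. Then $\dim Z(X)\leq26+26-36=16$.

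\smallskip
{\em Injectivity.} Suppose that $l_1u+l_2v\in W_X$, with $u,v$ linear. Then $v$ vanishes on $X_1$ and $u$ vanishes on $X_2$, so the quadric is a multiple of $w_0=l_1l_2$. Extend $w_0$ to a basis $w_0,\dots,w_{10}$ of $W_X$. Then $w_1,\dots,w_{10}$ are independent on $L$.

An element of $Z(X)$ is a skew-symmetric matrix $(\ell_{ab})$ of linear forms with $\sum_b\ell_{ab}w_b=0$ for all $a$. If it restricts to zero, then $\ell_{ab}=\beta_{ab}l_1+\gamma_{ab}l_2$ for $a,b\geq1$, with scalars $\beta_{ab},\gamma_{ab}$. Restricting the relations to $M_1$ gives $\sum_{b\geq1}\gamma_{ab}w_b=0$ there, so $\gamma_{ab}=0$. Likewise $\beta_{ab}=0$. Then $\ell_{a0}w_0=0$, so the matrix is zero.

\smallskip
{\em The upper bound.} Let $y_0,\dots,y_4$ be the coordinates of $M_i$ with respect to $X_i$. The component of $Z(X_i)$ in the multidegree of a quintic monomial is the cycle space of a graph. The vertices are the squarefree quadrics dividing the monomial, and two of them are adjacent if their product divides it.

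For $y_0y_1y_2y_3y_4$ this is the Petersen graph, whose cycle space has dimension $6$. For each of the $20$ monomials of the shape $y_0^2y_1y_2y_3$, it is a triangle with three pendant edges. All the other graphs are forests. So $\dim Z(X_i)=26$.

\smallskip
{\em The lower bound.} Define a $GL(L)$-equivariant map $\sigma:R(L)_2\otimes\Lambda^3R(L)_1\to\Lambda^2R(L)_2\otimes R(L)_1$ by
$$\sigma(u^2\otimes v_1\wedge v_2\wedge v_3)=(uv_1\wedge uv_2)\otimes v_3+(uv_2\wedge uv_3)\otimes v_1+(uv_3\wedge uv_1)\otimes v_2 .$$
The right-hand side is always a Koszul cycle. If $u,v_1,v_2,v_3$ are distinct coordinates of $M_i$, it comes from $Z(X_i)$. The four coordinates other than $u$ restrict to a basis of $R(L)_1$. Hence $Z_i$ contains $\sigma(u^2\otimes\Lambda^3R(L)_1)$ for each of the five coordinates $u$ of $M_i$.

Every pair of frames on $L$ arises from some $X$. So the ten coordinates restrict to ten general linear forms on $L$, and their squares span the $10$-dimensional space $R(L)_2$. Thus $Z_1+Z_2$ contains the image of $\sigma$. Finally, for a basis $v_1,\dots,v_4$ of $R(L)_1$, the map $\sigma$ does not kill the highest weight vector $v_1^2\otimes v_1\wedge v_2\wedge v_3$. Its image therefore contains the irreducible $GL_4$-module of highest weight $(3,1,1,0)$, which has dimension $36$.
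\end{proof}

\begin{Theorem}\label{syz}
The ideal $I=I_{5,10}$ is syzygetic, $I/I^2$ is Cohen-Macaulay, and $A=R/I$ is not Gorenstein.
\end{Theorem}

\begin{proof}
By Theorem \ref{least} and Proposition \ref{criterion}, the set $X$ of ten points is good, $I$ is generated by the $11$ quadrics of $W_X$, and the last two assertions hold. Since
$$\dim S^2W_X=66=126-60\leq\dim(I^{(2)})_4 ,$$
goodness forces $\delta(I)_4=K(X)=0$.

Set $H=H_1(I)$. In degree $4$, the terms of the Koszul complex have dimensions $55$, $231$, $126$, and the first map is injective. In degree $5$ they have dimensions $330$, $616$, $252$. As $\dim A_4=\dim A_5=10$, Lemma \ref{sixteen} gives
$$\dim H_4=60,\qquad\dim H_5=44+\dim Z(X)\leq60 .$$

Let $x$ be a linear form that is regular on $A$. By (\ref{delta}), $H_4$ embeds in $A^{11}$, and hence so does $x^jH_4$ for every $j\geq 0$. In particular $xH_4$ has dimension $60$, so $H_5=xH_4$. Since $A$ has regularity $2$, the module $H$ is generated in degrees at most $4$. Therefore $H_d=x^{d-4}H_4$ for all $d\geq4$. It follows that $\delta(I)_d=0$ for $d\geq4$. As $S^2I$ starts in degree $4$, we get $\delta(I)=0$.
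\end{proof}

\begin{Corollary}
For every $c\geq5$ there is a perfect syzygetic prime ideal $\p$ of height $c$ in a regular local ring $S$ such that $\p/\p^2$ is Cohen-Macaulay and $S/\p$ is not Gorenstein.
\end{Corollary}

\begin{proof}
Let $I=I_{5,10}$. By (\ref{delta}), $H_1(I)$ is a maximal Cohen-Macaulay module. Adjoin variables $z_1,\dots,z_{c-5}$, and set $I'=I+(z_1^2,\dots,z_{c-5}^2)$ and $B=k[z]/(z_1^2,\dots,z_{c-5}^2)$. Then
$$H_1(I')\simeq H_1(I)\otimes_kB,\qquad I'/I'^2\simeq(I/I^2\oplus A^{c-5})\otimes_kB ,$$
and both modules are maximal Cohen-Macaulay. The ideal $I'$ is perfect of height $c$, generically a complete intersection, and not Gorenstein.

Localize at the homogeneous maximal ideal. By \cite[Proposition 1.8]{MX}, which uses generic linkage, $I'$ has a deformation $(S,\p)$ with the following properties: $S$ is regular, $\p$ is a perfect prime of height $c$, $\p/\p^2$ is Cohen-Macaulay, and $S/\p$ is not Gorenstein. Let $\underline x$ be the deforming sequence, and lift the generators of $I'$ to $\p$. Since $\underline x$ is regular on $S$ and on $S/\p$, we have $H_1(\p)/\underline xH_1(\p)\simeq H_1(I')$. The two modules $H_1(\p)$ and $H_1(I')$ have the same rank.

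A module of positive rank over a Cohen-Macaulay local ring is maximal Cohen-Macaulay if and only if, modulo a system of parameters, its length is its rank times the length of the ring \cite{He}. So $H_1(\p)$ is maximal Cohen-Macaulay over $S/\p$, and its torsion submodule $\delta(\p)$ is zero.
\end{proof}

This completes the proof of Theorem \ref{Main}. We close with two questions that our methods do not answer.

\begin{Question}
$($a$)$ Let $I$ be a perfect ideal that is generically a complete intersection and has Cohen-Macaulay conormal module. Must $I$ be Gorenstein if it has height three or four? In height three, a counterexample would have type at least three $($when $2$ is a unit$)$.

$($b$)$ Let $c\geq5$ and $\nu(c)\leq n\leq\binom{c+2}2$, and set $q=\binom{c+2}2-n$. Is the conormal module of $I_{c,n}$ Cohen-Macaulay whenever the necessary condition $\binom{q+1}2\geq\binom{c+4}4-n(c+1)$ holds?
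\end{Question}

\end{document}
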